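\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\slN}{\mathfrak{sl}(N)}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\U}{U}
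\DeclareMathOperator{\BU}{BU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\KR}{KR}

\title{Link homology and loop homology without minimal complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wang's formula for the integral $k$-colored $\slN$ homology of $T(2,2m+1)$, and of his theorem that its stable limit is the homology of the free loop space of $\Gr(k,N)$. The input from link homology is the MOY relations, the Reidemeister and fork moves, and dot sliding. No formula for a differential is needed.
\end{abstract}

\section{Introduction}

Wang \cite{W26} found that the link homology of two-stranded torus knots is described by closed geodesics on Grassmannians. This paper gives a simpler proof of his theorem. The first case can be seen in Khovanov homology. Up to shifts, the Khovanov homology of $T(2,2m+1)$ consists of one copy of $H^*(S^2)$ and $m$ copies of $H^*(\SO(3))$. These spaces are the first $m+1$ components of the space of closed geodesics on the round sphere, and the homology groups of all the components add up to the homology of the free loop space $LS^2$.

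For the general statement, fix $0<k<N$ and put $n=\min(k,N-k)$. Every partition in this paper has at most $n$ parts.
\begin{itemize}[noitemsep]
\item Suppose $\lambda$ has $r$ nonzero parts, with multiplicities $r_1,\dots,r_l$. Let
\[
J_\lambda\cong \U(r_1)\times\dots\times\U(r_l)\times\U(k-r)\times\U(N-k-r)
\]
be the group of block diagonal matrices $\mathrm{diag}(U_1,\dots,U_l,V,U_1,\dots,U_l,W)$ in $\U(N)$. The spaces $B_\lambda=\U(N)/J_\lambda$ are the components of the space of closed geodesics on $\Gr(k,N)$.
\item For a connected manifold $B$, write $\bH_*(B)=H_{*+\dim B}(B)$ and $\bH_*(LB)=H_{*+\dim B}(LB)$. The symbol $s$ raises this grading by one.
\item Write $\bH^{**}(B_\lambda)=\Tor_{H^*(\BU(N))}(H^*(\mathrm BJ_\lambda),\Z)$, where the internal grading is the $q$-grading and $\Tor_i$ has $t$-degree $-i$. Setting $t=q$ turns this group into $H^*(B_\lambda)$ \cite{GM}, which is $\bH_{-*}(B_\lambda)$ by Poincar\'e duality.
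\end{itemize}

\begin{thm}[{\cite{W26}}]\label{thm:main}
There are isomorphisms of graded and bigraded abelian groups
\begin{align}
\bH_*(L\Gr(k,N))&\cong\bigoplus_\lambda s^{(2N+2)|\lambda|-4\sum_i i\lambda_i}\,\bH_*(B_\lambda),\label{eq:loop}\\
\KR_{k,N}(T(2,\infty))&\cong\bigoplus_\lambda t^{-2|\lambda|}q^{4\sum_i i\lambda_i}\,\bH^{**}(B_\lambda),\label{eq:stable}\\
\KR_{k,N}(T(2,2m+1))&\cong q^{k(N-k)(2m-1)}\bigoplus_{\lambda_1\le m}t^{-2|\lambda|}q^{4\sum_i i\lambda_i}\,\bH^{**}(B_\lambda).\label{eq:finite}
\end{align}
In particular, the stable $k$-colored $\slN$ homology of $T(2,\infty)$ and the homology of $L\Gr(k,N)$ agree summand by summand.
\end{thm}

Formula \eqref{eq:loop} is close to a theorem of Ziller \cite{Z}, and the difficulty lies in \eqref{eq:finite}. The proof in \cite{W26} starts from an explicit minimal complex for each power of the full twist, which is the subject of the separate paper \cite{W25}. It uses the formulas for the differential to split the closure of that complex into pieces. It then recognizes the pieces as free resolutions through a nil-Hecke action, whose relations are checked case by case in an appendix.

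We use neither the minimal complexes nor the nil-Hecke action, and we do not assume the case of the trefoil or of a single full twist. The argument has three steps.
\begin{enumerate}[noitemsep]
\item The equivariant complex of the knot has a filtration whose $r$th quotient records the copies of the ladder web $W_r$ in the complex of $m$ full twists.
\item The effect of one more full twist on the $r$th quotient is computed by complexes of length $r$ whose homology is supported in codimension $r$. Such a complex must be a resolution, and here its Euler characteristic identifies it.
\item The filtration splits, because each quotient is generated by products of a class of the Hopf link with a class of the preceding torus knot.
\end{enumerate}

Several ideas come from earlier work. Closing a web with one extra crossing, and Lemma~\ref{lem:closure} apart from its last assertion, are due to Wang \cite{W22}. Koszul complexes on the webs $W_r$ appear in the full twist complex of Beliakova--Habiro \cite{BH} and Hogancamp--Rose--Wedrich \cite{HRW1}, and compatible families of dot-sliding homotopies appear in \cite{HRW2}. Parity arguments for torus links go back to Elias--Hogancamp \cite{EH}. Step 2 uses an elementary case of the acyclicity lemma of Peskine--Szpiro \cite{PS}. Equivalence \eqref{eq:exchange} below is a web version of the exchange of standard and costandard objects by the half twist \cite{BBM}. For a recent computation in the colored HOMFLY homology of the same knots, see Xu \cite{X}.

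Section~\ref{sec:loop} proves \eqref{eq:loop}. It condenses the argument of \cite{Z,W26} and is not new. Section~\ref{sec:link} proves \eqref{eq:stable} and \eqref{eq:finite}.

\section{Loop homology of the Grassmannian}\label{sec:loop}

Let $M=\Gr(k,N)$. Orthogonal complementation allows us to assume in this section that $k=n$.

\begin{lem}
The components of the space of closed geodesics on $M$ are the orbits $B_\lambda=\U(N)/J_\lambda$.
\end{lem}
\begin{proof}
A tangent vector at the standard $k$-plane is a linear map $Z\colon\C^k\to\C^{N-k}$. The isotropy group $\U(k)\times\U(N-k)$ acts by $Z\mapsto TZS^{-1}$. By the singular value decomposition, each geodesic is $\U(N)$-equivalent to exactly one of the form
\[
x\mapsto\operatorname{span}\{\cos(a_ix)e_i+\sin(a_ix)e_{k+i}\}_{i=1}^k,\qquad a_1\ge\dots\ge a_k\ge0.
\]
This closes up at $x=1$ exactly when $a=\pi\lambda$ for a partition $\lambda$. The orbits are compact and connected, and finitely many lie below each energy level, so they are the components.

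If $TZ=ZS$, then $S$ and $T$ preserve the eigenspaces of $Z^*Z$ and $ZZ^*$. Moreover $Z$ identifies their actions on the eigenspaces with nonzero eigenvalue. Conversely, these conditions imply $TZ=ZS$. The stabilizer is therefore $J_\lambda$.
\end{proof}

We quote Ziller's results on compact symmetric spaces in the case of $M$. Its positive restricted roots, evaluated on $\lambda$, are $2\lambda_i$, $\lambda_i$ and $\lambda_i\pm\lambda_j$ for $i<j$. Their multiplicities $m_\alpha$ are $1$, $2(N-2k)$ and $2$ respectively.

\begin{thm}[{\cite[Theorems 2, 3 and 5]{Z}}]\label{thm:ziller}
The energy is a Morse--Bott function on $LM$, and the index $\mu_\lambda$ of $B_\lambda$ satisfies
\[
\mu_\lambda+\dim B_\lambda=\dim M+\sum_{\alpha>0}m_\alpha\,\alpha(\lambda).
\]
Each $B_\lambda$ has a completing manifold $\Sigma_\lambda=(\U(N)\times G_1\times\dots\times G_h)/J_\lambda^{h+1}$, where the $G_i$ are closed subgroups containing $J_\lambda$ and the action is free. It contains $B_\lambda$, with normal bundle the negative bundle of the Hessian. There is an isomorphism
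\[
H_*(LM)\cong\bigoplus_\lambda H_{*-\mu_\lambda}(B_\lambda)
\]
over $\Z/2$, and over $\Z$ if the manifolds $\Sigma_\lambda$ and the negative bundles are orientable.
\end{thm}

\begin{cor}\label{cor:loop}
Formula \eqref{eq:loop} holds.
\end{cor}
\begin{proof}
The group $J_\lambda$ is connected. Hence $B_\lambda$ and $\Sigma_\lambda$ are quotients of Lie groups by free actions of compact connected groups, and are orientable. It follows that the normal bundle of $B_\lambda$ in $\Sigma_\lambda$ is orientable too. So Theorem~\ref{thm:ziller} applies over $\Z$, and the shift on $\bH_*(B_\lambda)$ is
\[
\mu_\lambda+\dim B_\lambda-\dim M=\sum_i\bigl(2+2(N-2k)+4(k-i)\bigr)\lambda_i=(2N+2)|\lambda|-4\sum_i i\lambda_i.\qedhere
\]
\end{proof}

\section{Colored link homology of two-stranded torus knots}\label{sec:link}

We work with equivariant $\slN$ webs and foams \cite{QR,RW} over $R=H^*(\BU(N))$, the ring of integral symmetric polynomials in $N$ variables of $q$-degree $2$. Gradings are as in \cite{W26}, and ``degree'' by itself means $t$-degree. Multiplying an object by a Laurent polynomial with nonnegative coefficients means taking a direct sum of shifts. We write $[a]$ and $\qb ab$ for balanced quantum integers and binomials, and $\binom ab_{q^2}=q^{b(a-b)}\qb ab$.

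Webs flow from right to left, juxtaposition is composition, and strands are listed from top to bottom. On two strands, $E^{(a)}$ is a rung labeled $a$ from the upper strand to the lower one, and $F^{(a)}$ is the opposite rung. Let $W_r^a=F^{(r)}E^{(r)}$ on strands labeled $(a,a)$, and let $W_r=W_r^k$. Then $W_0$ is the identity, and $W_r=0$ for $r>n$. From now on $p$ and $r$ lie in $\{0,\dots,n\}$ unless stated otherwise. The Rickard complex of the positive crossing on $(a,a)$ is
\[
\sigma_a=\bigl(W_0^a\leftarrow t^{-1}q\,W_1^a\leftarrow\dots\leftarrow t^{-a}q^a\,W_a^a\bigr),
\]
and that of the negative crossing, $\sigma_a^{-1}$, has terms $t^iq^{-i}W_i^a$. Put $\sigma=\sigma_k$.

We use the following standard facts \cite{QR,RW,Wu}; see \cite[section 2]{W22} for an account over $R$.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{MOY relations.} Splitting and merging are associative. A digon with edges $a,b$ is isomorphic to $\qb{a+b}{a}$ times an edge. Thus $E^{(a)}E^{(b)}\cong\qb{a+b}aE^{(a+b)}$, and likewise for $F$. On strands $(c,d)$ with $a-b+d-c\ge0$,
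\[
E^{(a)}F^{(b)}\cong\bigoplus_l\qb{a-b+d-c}{l}F^{(b-l)}E^{(a-l)}.
\]
\item \emph{State spaces.} The state space of a closed web is free over $R$, with graded rank the MOY polynomial. For webs $T,T'$ from $(k,k)$ to $(k,k)$, the module $\Hom(T,T')$ is $q^{2k(N-k)}$ times the state space of the closure of $T^\dagger T'$, where $T^\dagger$ is the reflection of $T$. A \emph{theta web} is a circle that splits into parallel edges and merges again. Its state space is the equivariant cohomology of the corresponding partial flag manifold, shifted down by the complex dimension, with dots acting as Chern classes.
\item \emph{Moves.} Let $c_{a,b}$ be the complex of a positive crossing, normalized so that its lowest term is an unshifted web in degree $0$. Thus $c_{a,a}=t^aq^{-a}\sigma_a$. Up to homotopy equivalence, crossings are invertible, vertices slide through the crossings $c_{a,b}$ without a shift, and $c_{a,b}$ is absorbed by an adjacent vertex with shift $q^{ab}$. A kink made from $\sigma_a$ is equivalent to $q^{-a(N-a)}$ times a strand.
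\item \emph{Dots.} Symmetric polynomials in the alphabet of an edge act on a web. At a vertex, the alphabet of the thick edge is the union of the other two. Sliding a dot along a strand through a crossing changes its action by a homotopy.
\end{enumerate}

Define the \emph{twist closure} of a complex $C$ of webs from $(k,k)$ to $(k,k)$ by
\[
\tau(C)=\Hom(W_0,\sigma C).
\]
By (F2) and the framing correction $q^{k(N-k)(2m+1)}$,
\begin{equation}\label{eq:defKR}
\KR_{k,N}(T(2,2m+1))=q^{k(N-k)(2m-1)}H\bigl(\tau(\sigma^{2m})\otimes_R\Z\bigr).
\end{equation}
The stable homology $\KR_{k,N}(T(2,\infty))$ is the homology of the colimit of the complexes $\tau(\sigma^l)\otimes_R\Z$, along the maps induced by the inclusion $W_0\to\sigma$.

\subsection*{The filtration}

\begin{lem}\label{lem:webs}
We have $W_iW_j\cong\bigoplus_{r\ge i,j}\qb{i+j}{r}\qb ri\qb rj\,W_r$. Every endomorphism of $W_p$ of $q$-degree zero is an integer multiple of the identity.
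\end{lem}
\begin{proof}
For the first assertion, apply (F1) to the middle two factors of $F^{(i)}E^{(i)}F^{(j)}E^{(j)}$. The closure of $W_r$ has MOY polynomial $\qb{N-r}{k-r}\qb{k+r}{r}\qb N{k+r}$, so the graded rank of $\Hom(W_0,W_r)$ begins with $q^{r^2}$. The summand $W_r$ of $W_pW_p$ therefore contributes a polynomial beginning with $q^{2(r-p)^2}$ to the rank of $\End(W_p)\cong\Hom(W_0,W_pW_p)$. The total is $1$ plus positive powers of $q$.
\end{proof}

Let $\cC$ be the category of objects isomorphic to finite sums of $q$-shifts of $W_0,\dots,W_n$. It is closed under composition of webs. All complexes over $\cC$ will be bounded.

Let $\mathbf A$ and $\mathbf A'$ be the alphabets at the upper left and upper right endpoints, and put
\[
u_i=e_i(\mathbf A)-e_i(\mathbf A')\qquad(1\le i\le k).
\]
Dots at the endpoints commute with all foams, so $u_i$ acts on every complex $C$. On a product $CC'$ it is the sum of the operators $u_i$ of the two factors. By (F4), it is null-homotopic on $\sigma^2$, and hence on every $\sigma^{2m}$. Let $K_r(C)$ be the Koszul complex of $u_1,\dots,u_r$ on $C$, obtained by taking in turn the cones of the maps $u_i\colon q^{2i}C\to C$.

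On $W_r$, let $\bX$, $\bY$ and $\bZ$ be the alphabets of the left rung, the right rung and the upper middle edge. Their sizes are $r$, $r$ and $k-r$. We have $\mathbf A=\bX\sqcup\bZ$ and $\mathbf A'=\bY\sqcup\bZ$, so
\begin{equation}\label{eq:u}
u_i=\sum_{j=1}^{\min(i,r)}\bigl(e_j(\bX)-e_j(\bY)\bigr)e_{i-j}(\bZ).
\end{equation}
This system is unitriangular for $i\le r$. Hence $u_1,\dots,u_r$ generate the same ideal as the $e_j(\bX)-e_j(\bY)$, and this ideal contains every $u_i$. In particular, every $u_i$ is null-homotopic on $K_r(W_r)$.

Let $\bW$ be a fourth alphabet, of size $N-k-r$, and set
\[
S_r=\Sym(\bX)\otimes\Sym(\bY)\otimes\Sym(\bZ)\otimes\Sym(\bW),\qquad D_r=S_r/(u_1,\dots,u_r).
\]
The ring $S_r$ is free over $R=\Sym(\bX\sqcup\bY\sqcup\bZ\sqcup\bW)$. The sequence $u_1,\dots,u_r$ is regular in $S_r$, and $D_r=\Sym(\bX)\otimes\Sym(\bZ)\otimes\Sym(\bW)$ is a polynomial ring over $\Z$.

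\begin{lem}\label{lem:closure}
We have $\tau(W_r)\simeq t^{-r}q^{2r^2+r}S_r$, with the dots on $\bX,\bY,\bZ$ acting on homology by multiplication. Every endomorphism of $W_r$ acts on homology as multiplication by an element of $S_r$.
\end{lem}
\begin{proof}
In the closure of $c_{k,k}W_r$, slide both upper vertices of $W_r$ through the crossing, one of them by way of the closing arc. The crossing becomes four crossings. One of them is a kink on the edge $\bZ$, which we remove. The other three braid the edges $\bX,\bZ,\bY$ just after they leave the edge labeled $k+r$, and they are absorbed. What remains is the theta web with edges $\bX,\bY,\bZ$.

By (F2), its state space is $q^{-d}S_r$ with $d=k(N-k)+rN-2r^2$. The dots act as stated by (F4). The total shift is
\[
q^{2k(N-k)}\cdot t^{-k}q^k\cdot t^{k-r}q^{-(k-r)(N-k+r+1)}\cdot q^{r^2+2r(k-r)}\cdot q^{-d}=t^{-r}q^{2r^2+r},
\]
where the third and fourth factors come from the kink and the absorbed crossings.

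An endomorphism of $W_r$ induces an $R$-linear map $\phi\colon S_r\to S_r$ that commutes with $e_i(\bX\sqcup\bZ)$ and $e_i(\bY\sqcup\bZ)$. A permutation of the $N$ variables that preserves these two subsets preserves all four alphabets. By Galois theory, these elements generate the field $S_r\otimes_R\Frac R$ over $\Frac R$. Thus $\phi$ is multiplication by $\phi(1)$.
\end{proof}

It is convenient to normalize by
\[
V_r=t^rq^{-2r^2-r}W_r,\qquad w_r=t^{-2r}q^{2r(r+1)}.
\]
Then $\tau(V_r)\simeq S_r$, and the terms of $\sigma$ are $w_rV_r$.

\begin{df}
Let $\Phi$ be an additive functor from $\cC$ to bounded complexes of graded modules that commutes with $q$-shifts. Extend it to complexes over $\cC$ by totalization. We call $\Phi$ \emph{pure} if, for every $p$, both $\Phi(V_p)$ and $\Phi(K_p(V_p))$ have homology only in degree $0$. In that case
\begin{equation}\label{eq:top}
H^0\Phi(K_p(V_p))=H^0\Phi(V_p)/(u_1,\dots,u_p).
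\end{equation}
For an object $T$ of $\cC$, let $\Phi_{\ge p}(T)\subseteq\Phi(T)$ be the canonical truncation to degrees at most $-p$. Let $\Phi_p(T)$ be $H^{-p}\Phi(T)$, placed in degree $-p$. Extend these functors by totalization as well.
\end{df}

Suppose $\Phi$ is pure. Then $\Phi_p$ vanishes on $W_j$ for $j\ne p$. For each complex $C$, the subcomplexes $\Phi_{\ge p}(C)$ form a decreasing filtration, natural in $\Phi$ and $C$, with quotients naturally quasi-isomorphic to $\Phi_p(C)$. The inclusion $\Phi_{\ge0}(C)\to\Phi(C)$ is a quasi-isomorphism, and $\Phi_{\ge n+1}(C)$ is acyclic.

By Lemma~\ref{lem:closure}, the functor $\tau$ is pure and $\tau_r$ takes values in complexes of free $S_r$-modules. Concretely, $\tau_r$ replaces each $V_r$ by $S_r$ and discards the other webs. For example, $\tau_r(\sigma)=w_rS_r$. We write $\epsilon_r$ for its generator.

\begin{lem}\label{lem:cancel}
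Every complex $C$ over $\cC$ is homotopy equivalent to a complex $C'$ with the following property: if $d$ is the largest degree in which $W_r$ occurs in $C'$, then $H^{d-r}\tau_r(C)\ne0$. In particular, if $\tau_r(C)$ is acyclic, then $W_r$ does not occur in $C'$.
\end{lem}
\begin{proof}
Choose $C'$ in the homotopy class with the fewest summands. Suppose that $q^aW_r$ occurs in degree $d$ and that $H^{d-r}\tau_r(C')=0$. Then the last differential of $\tau_r(C')$ is onto.

By Lemma~\ref{lem:webs}, the components of the differential of $C'$ between the copies of $q^aW_r$ in degrees $d-1$ and $d$ form an integer matrix. Reducing modulo the elements of positive $q$-degree in $S_r$ shows that this matrix is onto. After a change of basis it has an entry equal to $1$. Gaussian elimination then removes two summands, a contradiction.
\end{proof}

\subsection*{Adding crossings}

\begin{lem}\label{lem:generate}\leavevmode
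\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item Let $C$ be a complex over $\cC$ in degrees at most $0$. Then $H^j\tau_r(\sigma C)=0$ for $j>-2r$. The $S_r$-module $H^{-2r}\tau_r(\sigma C)$ is generated by the classes $\tau_r(\sigma f)(\epsilon_r)$ with $f\in\Hom(W_0,C^0)$.
\item The complex $\sigma W_p$ is homotopy equivalent to a complex in degrees at most $-p$ that involves only the $W_j$ with $j\ge p$.
\end{enumerate}
\end{lem}
\begin{proof}
For a web $T$ on $(a,a)$, form a web $I_a(T)$ on $(k,k)$ as follows. Split the two strands into $(k-a,a,a,k-a)$, apply $T$ to the middle pair, and merge back.

We first decompose $I_a(W^a_i)$. Associativity creates a digon on its upper edge, with labels $k-a$ and $a-i$. After removing this digon, we see an edge labeled $k-i$ running above the ladder $E^{(a)}F^{(a)}$ on $(i,k)$. By (F1), this ladder is a sum of ladders $F^{(l)}E^{(l)}$ with $l\le i$. Each of these gives $W_l$ with one more digon. Hence
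\begin{equation}\label{eq:I}
I_a(W_i^a)\cong\qb{k-i}{a-i}\bigoplus_{l\le i}\qb{k-i}{a-l}\qb{k-l}{i-l}\,W_l .
\end{equation}
So only the $W_l$ with $l\le i$ occur, and $W_a$ is a summand of $I_a(W_a^a)$.

Next, in $\sigma I_p(\sigma_p^{-1})$, slide the two merge vertices through $\sigma$. Of the four resulting crossings, one cancels $\sigma_p^{-1}$, two are absorbed by the split vertices, and the last is between the edges labeled $k-p$. The shifts in (F3) give
\begin{equation}\label{eq:exchange}
\sigma I_p(\sigma_p^{-1})\simeq q^{2p(k-p)}I_{k-p}(\sigma_{k-p}).
\end{equation}
By \eqref{eq:I}, the web $W_r$ occurs on the right only in degrees at most $-r$. Therefore $\tau_r(\sigma I_p(\sigma_p^{-1}))$ has homology only in degrees at most $-2r$.

We now prove (a). It passes to direct sums and summands. It also holds for $C$ whenever it holds for each term of $C$ placed in degree $0$, as one sees by filtering $C$ by degree. So it is enough to treat $C=W_p$. We use induction on $p$, the case $p=0$ being clear.

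Let $p\ge1$ and write $U=I_p(\sigma_p^{-1})=(U^0\to\dots\to U^p)$. Let $U'$ be the complex $U^0\to\dots\to U^{p-1}$, shifted to end in degree $0$. By \eqref{eq:I} and the inductive hypothesis, (a) holds for $U'$. Place $U^p$ in degree $0$. The last differential of $U$ is a chain map $U'\to U^p$ with cone $t^{-p}U$. Since $\tau_r(\sigma\,t^{-p}U)$ has homology only in degrees below $-2r$, the map
\[
H^j\tau_r(\sigma U')\to H^j\tau_r(\sigma U^p)
\]
is onto for $j\ge-2r$. Thus (a) holds for $U^p$, and hence for its summand $W_p$.

For (b), Lemma~\ref{lem:webs} gives $\tau_j(\sigma W_p)=0$ for $j<p$. For $j\ge p$, part (a) and Lemma~\ref{lem:cancel} confine $W_j$ to degrees at most $-j$.
\end{proof}

\begin{lem}\label{lem:twist}
The functor $\Psi^r(T)=w_r^{-1}\tau_r(\sigma^2T)$ is pure, and there is an isomorphism of $S_r$-modules
\[
H^0\Psi^r(K_p(V_p))\cong\binom rp_{q^2}D_r.
\]
\end{lem}
\begin{proof}
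Let $Q=\Psi^r(K_p(V_p))$. It is a bounded complex of finitely generated free $S_r$-modules with three properties.
\begin{itemize}[noitemsep]
\item It lies in degrees at least $-r$. Indeed, $K_p(V_p)$ lies in degrees at least $0$, and by Lemma~\ref{lem:webs} only the terms $W_iW_j$ of $\sigma^2$ with $i,j\le r$ contribute.
\item Its homology lies in degrees at most $0$. Indeed, $\sigma V_p$ is equivalent to a complex in degrees at most $0$ by Lemma~\ref{lem:generate}(b). So $\Psi^r(V_p)$ has no homology in positive degrees by Lemma~\ref{lem:generate}(a), and $Q$ is a Koszul complex on $\Psi^r(V_p)$.
\item Its homology is annihilated by $u_1,\dots,u_r\in S_r$. Indeed, each $u_i$ is null-homotopic on $\sigma^2$ and on $K_p(V_p)$, and hence on their product.
\end{itemize}
Suppose $H(Q)\ne0$, and let $j$ be the lowest degree with $H^j(Q)\neq0$. By the third property, the Koszul complex of $u_1,\dots,u_r\in S_r$ on $Q$ has a copy of $H^j(Q)$ as its homology in degree $j-r$. This Koszul complex is quasi-isomorphic to $Q\otimes_{S_r}D_r$, which lies in degrees at least $-r$. So $j\ge0$, and $H(Q)=H^0(Q)$.

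Truncating $Q$ at degree $0$ now gives a projective resolution of $H^0(Q)$ of length at most $r$. The ring $D_r$ has finite global dimension, so the change of rings theorem \cite[Theorem 4.3.3]{Wei} gives
\[
r+\pd_{D_r}H^0(Q)=\pd_{S_r}H^0(Q)\le r.
\]
Thus $H^0(Q)$ is a finitely generated graded projective $D_r$-module, and so it is free.

The complex $\Psi^r(V_p)$ also has homology only in degree $0$. To see this, let $u$ be an endomorphism of positive $q$-degree of a complex whose $q$-degrees are bounded below. If its homology $H^j$ is nonzero, then so is $H^j/uH^j$, and this quotient injects into $H^j$ of the cone of $u$. Applying this $p$ times shows that $H^j\Psi^r(V_p)\ne0$ implies $H^j(Q)\ne0$. Hence $\Psi^r$ is pure.

It remains to find the rank of $H^0(Q)$. Let $\chi(p,r)$ be the coefficient of $W_r$ in the Euler characteristic of $\sigma W_p$. We claim that
\[
\chi(p,r)=(-1)^rq^{r(p+1)}\qb rp.
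\]
This holds for $p=0$. Lemma~\ref{lem:webs} gives $W_jW_1\cong[j+1]^2W_{j+1}\oplus[j][j+1]W_j$. Expanding $\sigma W_pW_1$ in two ways yields
\[
[p+1]^2\chi(p+1,r)+[p][p+1]\chi(p,r)=[r]^2\chi(p,r-1)+[r][r+1]\chi(p,r).
\]
The claimed formula satisfies this recursion, because $[r][r+1]-[p][p+1]=[r-p][r+p+1]$ and $[r+p+1]=q^r[p+1]+q^{-p-1}[r]$.

By the $q$-binomial theorem, the coefficient of $W_r$ in $\sigma^2W_p$ is then
\begin{align*}
\sum_j\chi(p,j)\chi(j,r)&=(-1)^{p+r}q^{(p+r)(p+1)}\qb rp\sum_{i}(-1)^iq^{i(p+r+1)}\qb{r-p}i\\
&=(-1)^{p+r}q^{2p^2+p+r}\binom rp_{q^2}\prod_{i=p+1}^r(1-q^{2i}).
\end{align*}
The shifts in $V_p$, $\tau_r$ and $w_r^{-1}$ cancel the leading monomial, and $K_p$ contributes $\prod_{i=1}^p(1-q^{2i})$. So the Euler characteristic of $Q$ is $\binom rp_{q^2}\prod_{i=1}^r(1-q^{2i})$ times that of $S_r$. This equals $\binom rp_{q^2}$ times that of $D_r$.
\end{proof}

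\subsection*{The splitting}

Define polynomials $P_{m,r}$ in $t^{-2}$ and $q^2$ by
\begin{equation}\label{eq:P}
P_{0,r}=\delta_{r,0},\qquad P_{m+1,r}=w_r\sum_{p\le r}\binom rp_{q^2}P_{m,p}.
\end{equation}
Let $\sigma_{\le r}$ be the subcomplex of $\sigma$ formed by $W_0,\dots,W_r$, and put
\[
\Gamma_r=w_r^{-1}K_r(\sigma_{\le r}).
\]
No $W_j$ with $j>r$ occurs in $\Gamma_r$, and the copies of $W_r$ form $K_r(V_r)$. In particular, $\tau_r(\Gamma_r)$ is the Koszul resolution of $D_r$.

\begin{prop}\label{prop:maps}
For all $m\ge0$ and all $r$, there is a chain map $g_{m,r}\colon P_{m,r}\Gamma_r\to\sigma^{2m}$ such that $\tau_r(g_{m,r})$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
For $m=0$, take $g_{0,0}$ to be the identity of $W_0$. Assume that the maps $g_{m,p}$ exist for all $p$, and fix $r$. We construct $g_{m+1,r}$ in four steps.

\emph{Pure functors on $\sigma^{2m}$.} Let $\Phi$ be pure. By Lemma~\ref{lem:cancel}, the cone of $g_{m,p}$ is equivalent to a complex without $W_p$. So $\Phi_p(g_{m,p})$ is a homotopy equivalence, and
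\begin{equation}\label{eq:graded}
H\Phi_p(\sigma^{2m})\cong P_{m,p}\,H^0\Phi(K_p(V_p)),
\end{equation}
naturally in $\Phi$. These groups lie in even degrees. Hence the long exact sequences of the filtration $\Phi_{\ge p}(\sigma^{2m})$ break into short ones, and $H\Phi(\sigma^{2m})$ has a natural filtration with quotients \eqref{eq:graded}.

\emph{The homology of $\tau_r(\sigma^{2m+2})$.} Take $\Phi=\Psi^r$. The $S_r$-module $H\tau_r(\sigma^{2m+2})=w_rH\Psi^r(\sigma^{2m})$ is annihilated by the $u_i$, since they are null-homotopic on $\sigma^{2m+2}$. By Lemma~\ref{lem:twist}, it has a filtration whose quotients are free over $D_r$. It is therefore free over $D_r$, and its graded rank is $P_{m+1,r}$ by \eqref{eq:P}.

\emph{A basis of products.} The functor $S_r\otimes_R\tau$ is pure, because $S_r$ is free over $R$. Define a natural transformation
\[
\theta\colon S_r\otimes_R\Hom(W_0,\sigma T)\to\Psi^r(T),\qquad \theta(x\otimes f)=x\,\tau_r(\sigma f)(\epsilon_r).
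\]
For $T=V_p$, replace $\sigma V_p$ by an equivalent complex in degrees at most $0$. Then Lemma~\ref{lem:generate}(a) says that $\theta$ is onto on $H^0$. By \eqref{eq:top}, it is onto on each quotient \eqref{eq:graded}. So it is onto on homology for $T=\sigma^{2m}$.

Consequently, the classes $\tau_r(\sigma f)(\epsilon_r)$ of the cycles $f\in\Hom(W_0,\sigma^{2m+1})$ generate $H\tau_r(\sigma^{2m+2})$ over $D_r$. These classes form a subgroup, which therefore maps onto $H\tau_r(\sigma^{2m+2})\otimes_{D_r}\Z$. Lift a homogeneous basis of this free abelian group. By the graded Nakayama lemma, we obtain chain maps
\[
f_i\colon b_iW_0\to\sigma^{2m+1}
\]
such that the classes $\tau_r(\sigma f_i)(\epsilon_r)$ form a $D_r$-basis. Here the $b_i$ are monomial shifts, and $\sum_ib_iw_r=P_{m+1,r}$.

\emph{Extension to the Koszul complex.} Let $C=\sigma^{2m+2}$. Since $C$ is invertible, the complex $\End(C)\simeq\End(W_0)$ has homology only in degree $0$, and the $u_i$ act on that homology by zero. The complex $\Hom(K_r(C),C)$ is the dual Koszul complex of $u_1,\dots,u_r$ on $\End(C)$. Restriction to $C\subseteq K_r(C)$ is therefore an isomorphism
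\[
H^0\Hom(K_r(C),C)\to H^0\End(C).
\]
Choose a chain map $\rho\colon K_r(C)\to C$ whose restriction to $C$ is homotopic to the identity. Let $g_{m+1,r}$ be the sum over $i$ of the composites
\[
b_iw_r\Gamma_r=b_iK_r(\sigma_{\le r})\hookrightarrow b_iK_r(\sigma)\xrightarrow{K_r(\sigma f_i)}K_r(C)\xrightarrow{\ \rho\ }C.
\]
The $i$th composite sends the generator of $H\tau_r(\Gamma_r)=D_r$ to the basis element $\tau_r(\sigma f_i)(\epsilon_r)$. So $\tau_r(g_{m+1,r})$ is a quasi-isomorphism.
\end{proof}

\begin{prop}\label{prop:split}
In the derived category of graded $R$-modules,
\[
\tau(\sigma^{2m})\cong\bigoplus_{r}P_{m,r}D_r\cong\bigoplus_{\lambda_1\le m}t^{-2|\lambda|}q^{4\sum_ii\lambda_i}H^*(\mathrm BJ_\lambda).
\]
\end{prop}
\begin{proof}
No $W_j$ with $j>r$ occurs in $\Gamma_r$, so the maps $\tau_{\ge r}(\Gamma_r)\to\tau_r(\Gamma_r)\to D_r$ are quasi-isomorphisms. By Proposition~\ref{prop:maps}, the map
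\[
P_{m,r}\,\tau_{\ge r}(\Gamma_r)\oplus\tau_{\ge r+1}(\sigma^{2m})\longrightarrow\tau_{\ge r}(\sigma^{2m})
\]
given by $g_{m,r}$ and the inclusion is then a quasi-isomorphism. Combining these maps for $r=0,\dots,n$ gives the first isomorphism.

For the second, iterate \eqref{eq:P} to get, for $m\ge1$,
\[
P_{m,r}=\sum_{r=c_1\ge\dots\ge c_m\ge c_{m+1}=0}\ \prod_{j=1}^m w_{c_j}\binom{c_j}{c_{j+1}}_{q^2}.
\]
Read the $c_j$ as the column lengths of a partition $\lambda$ with $r$ parts and $\lambda_1\le m$. Then $\prod_jw_{c_j}=t^{-2|\lambda|}q^{4\sum_ii\lambda_i}$, and the nonzero differences $c_j-c_{j+1}$ are the multiplicities $r_1,\dots,r_l$ of the parts. The product of binomials is the graded rank of $\Z[\bX]^{\mathfrak S_{r_1}\times\dots\times\mathfrak S_{r_l}}$ as a free $\Sym(\bX)$-module. It is therefore the graded rank of
\[
H^*(\mathrm BJ_\lambda)=\Z[\bX]^{\mathfrak S_{r_1}\times\dots\times\mathfrak S_{r_l}}\otimes\Sym(\bZ)\otimes\Sym(\bW)
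\]
as a free $D_r$-module. Each block $U_i$ appears twice in $J_\lambda$, so $R$ acts on this ring through $D_r$. The case $m=0$ is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Formula \eqref{eq:loop} is Corollary~\ref{cor:loop}. The complex $\tau(\sigma^{2m})$ is bounded and free over $R$. So \eqref{eq:finite} follows from \eqref{eq:defKR} by taking the derived tensor product of Proposition~\ref{prop:split} with $\Z$.

The cone of $\sigma^l\to\sigma^{l+1}$ is equivalent to $\sigma^l(\sigma/W_0)$, and $\sigma/W_0$ involves only the $W_p$ with $p\ge1$. Applying Lemma~\ref{lem:generate}(b) $l$ times shows that this cone is equivalent to a complex in degrees at most $-l-1$. In any fixed degree, the stable homology therefore equals the homology of $\tau(\sigma^{2m})\otimes_R\Z$ for all large $m$. Partitions with $\lambda_1>m$ contribute to the right side of \eqref{eq:stable} only in degrees below $-2m$, so \eqref{eq:stable} follows from \eqref{eq:finite}.
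\end{proof}

\end{document}
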